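\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}{\stackrel{\textnormal{def}}{=}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof for Non-Adaptive Search\\ with Measurement Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A target travels around a circle at a constant velocity, and is sought by queries whose noise grows with their size. Kaspi, Shayevitz and Javidi stated the maximal rate of non-adaptive search in this model, together with an achievable error exponent. We give a short proof based on queries of one fixed size and a single counting lemma. It yields the maximal rate for both known and unknown velocity, with no bound on the speed. It also yields the stated exponent at all rates when the velocity is known, and on at least the upper half of the rates when it is unknown. For an unknown velocity and low rates, we show that the stated exponent is false in general, and we prove a corrected one.
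\end{abstract}

\section{Introduction}
Imagine an agent who must locate a point moving uniformly around a circle, to within a resolution $\delta$ and with error probability at most $\eps$. In each time step the agent asks whether the point lies in some set. The answer is flipped with probability $p[q]$, where $q$ is the size of that set. When the sets are chosen in advance, they form the columns of a codebook for a Binary Symmetric Channel (BSC). Two features separate this problem from ordinary coding. The codebook affects the channel, and different motions of the target share a code symbol whenever they meet.

The main result of Kaspi, Shayevitz and Javidi \cite[Theorem~1]{KSJ14} gives the best rate of such a search and an error exponent, and asserts that an unknown velocity halves the rate. Their proof uses a dithered i.i.d.\ codebook, so the query sizes are random. It conditions on all sizes being typical, adds noise to equalize the channels, and then bounds the dependence created by the conditioning. The motion is handled by a lemma, stated without proof, according to which distant trajectories meet at most once. This is not so: two targets whose velocities differ by $\frac12$ can meet at every other step.

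The journal version \cite{KSJ18} keeps the i.i.d.\ codebook. It claims only a loss by a factor of \emph{at least} two, with bounds that meet as the maximal speed tends to zero. Zhou and Hero \cite{ZH21,ZH23} obtained second-order results for targets in a cube under a speed constraint, and these were extended to several targets in \cite{Sun25}. There the random query sizes are handled by typicality and a change of measure. We know of no earlier proof of the factor of two that is valid for unrestricted velocities.

This note makes three points.
\begin{itemize}
\item If all queries have exactly the same size, the channel is a fixed BSC and Gallager's argument \cite{Gallager} applies directly to every target. No dither, concentration bound, typical event, added noise or change of measure is needed.
\item Repeated meetings need not be excluded. Only polynomially many trajectories meet the true one twice, so a union bound disposes of them. The same lemma counts these trajectories and all the others.
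\item One part of \cite[Theorem~1]{KSJ14} is not proved here, because it is false: the exponent for an unknown velocity at low rates. We cap that exponent at one half of its zero-rate value, and show that the constant $\frac12$ cannot be increased.
\end{itemize}

The tools are classical. Tests of a fixed size are familiar from group testing, and it is well known that Gallager's bound involves only pairs of codewords \cite[Ch.~6]{Gallager}. Our count uses the fact that a digital line segment is determined by two moments, due to Melter, Stojmenovi\'c and \v{Z}uni\'c \cite{MSZ}; we reprove it by Chow's argument for threshold functions \cite{Chow}. The converse follows \cite{KSJ14}, except that quantization is replaced by the continuum Fano inequality of Duchi and Wainwright \cite{DW}, whose standard proof by data processing is included.

\section{Preliminaries}
\subsection{Notations}
Logarithms are to base $2$. We write $|S|$ for Lebesgue measure, and $|a-b|_c$ for distance on the circle $[0,1)$, where addition is modulo $1$. The mutual information across a BSC$(p)$ with a Bern$(q)$ input is $I(q,p)$.

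\subsection{Setup}
The model is that of \cite{KSJ14}. The target is at $w_n=w_0+nv$ at time $n$, where $w_0,v\in[0,1)$ are arbitrary. A \emph{non-adaptive strategy} selects in advance, possibly at random, sets $S_1,\dots,S_N$ with sizes in $(0,\frac12]$, and observes
\[
Y_n=X_n+Z_n \pmod 2,\qquad X_n=\mathbf 1(w_n\in S_n).
\]
Given the sets, the $Z_n\sim\mathrm{Bern}(p[|S_n|])$ are independent. The \emph{noise function} $p:(0,\frac12]\to[0,\frac12)$ is continuous and non-decreasing, and $p[0]$ is its limit at zero.

From the sets and the observations, the agent estimates $w_N$ and $v$. The strategy has \emph{resolution} $\delta$ and \emph{error probability} $\eps$ if, for every $(w_0,v)$, both estimates are within cyclic distance $\delta$ of the truth with probability at least $1-\eps$. The \emph{maximal targeting rate} is the supremum of the limiting values of $\frac1N\log\frac1\delta$ along strategies with $\delta,\eps\to0$. We set $\kappa=1$ if $v$ is known to the agent, and $\kappa=\frac12$ otherwise.

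The function $I(q,p[q])$ is positive and continuous on $(0,\frac12]$, and vanishes as $q\to0$. Let $q^*$ be any maximizer, and put
\[
I^*\dfn I(q^*,p[q^*])=\sup_{0<q<1/2}I(q,p[q]).
\]
For $Q=\mathrm{Bern}(q)$ and $P=\mathrm{BSC}(p[q])$, define
\begin{align*}
E_0(\rho,q)&\dfn-\log\sum_y\Big(\sum_x Q(x)P(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho},\\
E_r(R,q)&\dfn\max_{0\le\rho\le1}\big\{E_0(\rho,q)-\rho R/\kappa\big\}.
\end{align*}
As a function of $\rho\ge0$, $E_0$ is concave and non-decreasing, and at $\rho=0$ it has value $0$ and slope $I(q,p[q])$ \cite[Theorem~5.6.3]{Gallager}. In particular, $E_r(R,q^*)>0$ for $R<\kappa I^*$, and $E_0(1,q^*)>0$.

\section{Non-adaptive strategies}
Known and unknown velocities are treated together. Exponents are understood to first order in $N$, as they are in the proof in \cite{KSJ14}.

\begin{theorem}\label{thm:main}
For every noise function, the maximal targeting rate of non-adaptive search is $\kappa I^*$. For each $0<R<\kappa I^*$ there are strategies with $N\to\infty$ queries such that
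\[
N=\frac{\log(1/\delta)}{R},\qquad
\log(1/\eps)\ge\frac{E(R)-o(1)}{R}\,\log(1/\delta),
\]
where $E(R)=E_r(R,q^*)$ for a known velocity, and
\begin{equation}\label{eq:E}
E(R)=\min\big\{E_r(R,q^*),\ \tfrac12E_0(1,q^*)\big\}
\end{equation}
for an unknown velocity. The minimum equals $E_r(R,q^*)$ whenever $R$ is at least half the maximal rate.
\end{theorem}

The statement in \cite{KSJ14} lacks the second term of \eqref{eq:E}. Section~\ref{sec:low}, which is not needed for the proof, shows that this term cannot be dropped.

\subsection{Proof of Converse}
Let the unknown $\theta$, which is $w_0$ or $(w_0,v)$, be uniformly distributed. Fix the agent's randomness so that the error probability averaged over $\theta$ is at most $\eps$, and let $q_n=|S_n|$. Since $X_n\sim\mathrm{Bern}(q_n)$,
\[
I(\theta;Y^N)\le\sum_n\big(H(Y_n)-H(Z_n)\big)
=\sum_nI(q_n,p[q_n]),
\]
which is at most $NI^*$. The search succeeds with probability at least $1-\eps$. If $Y^N$ were independent of $\theta$, it would succeed with probability at most $(2\delta)^{1/\kappa}$, because the quantity being estimated, $w_N$ or $(w_N,v)$, is uniform. Data processing for relative entropy, applied to the indicator of success, gives for $\delta<\frac12$
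\[
\frac{1-\eps}{\kappa}\log\frac1{2\delta}-1\le I(\theta;Y^N)\le NI^*.
\]
Thus $\delta,\eps\to0$ forces $N\to\infty$ and $\limsup\frac1N\log\frac1\delta\le\kappa I^*$.

\subsection{Proof of Achievability}
Let $N$ be large and $\delta=2^{-NR}$. Cut the circle into $M=\lceil2N/\delta\rceil$ equal half-open cells. The \emph{trajectory} of $(w_0,v)$ is the sequence of cells it visits,
\[
m_n=\lfloor M(w_0+nv)\rfloor \bmod M,\qquad 1\le n\le N.
\]
Two trajectories \emph{meet} at time $n$ if their $n$th cells agree. When $v$ is known, we rotate the $n$th query by $nv$ and so assume $v=0$. In that case there are just $M$ trajectories, and no two of them meet.

\begin{lemma}\label{lem:count}
At most $N^6$ trajectories pass through two given cells at two given times $i<j$.
\end{lemma}
\begin{proof}
Split $Mw_0=a+\alpha$ and $Mv=b+\beta$ into integer and fractional parts. Then
\[
m_n\equiv a+nb+c_n \pmod M,\qquad c_n=\lfloor\alpha+n\beta\rfloor .
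\]
The sequence $c$ is determined by the two sums $\sum c_n$ and $\sum nc_n$. Indeed, if $c'$ arises from $(\alpha',\beta')$ and has the same sums, then
\[
\sum_n(c_n-c_n')\big((\alpha+n\beta)-(\alpha'+n\beta')\big)=0,
\]
whereas every term with $c_n\ne c_n'$ is positive. As $0\le c_n\le n$, the sums are non-negative integers less than $N^2$ and $N^3$, so there are at most $N^5$ sequences $c$. Given $c$, the cells $m_i,m_j$ determine $(j-i)b$ modulo $M$. This leaves at most $j-i<N$ values of $b$, each of which determines $a$.
\end{proof}

Summing over the first two cells, there are at most $N^6M^2$ trajectories. So in both cases their number is at most $K=N^6M^{1/\kappa}$.

\emph{The strategy.} Independently for each $n$, let $S_n$ be the union of a uniformly random set of exactly $\lfloor q^*M\rfloor$ cells. Every query has size $q=\lfloor q^*M\rfloor/M$. Hence the noise is independent of the queries, the channel is $P=\mathrm{BSC}(p[q])$, and the $X_n$ are i.i.d.\ with law $Q=\mathrm{Bern}(q)$. For a trajectory $m'$, let $X'_n$ indicate whether $S_n$ contains the cell $m'_n$. The agent picks a trajectory maximizing the likelihood $\prod_nP(Y_n|X_n')$, and reports the final position and the velocity of any pair $(w_0',v')$ that generates it.

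\emph{The errors.} Fix any $(w_0,v)$, with trajectory $m$. If the chosen trajectory meets $m$ at two consecutive times, then $|v-v'|_c\le2/M$, and therefore $|w_N-w'_N|_c\le2N/M\le\delta$. The search then succeeds. Call $m'$ a \emph{rival} if it never meets $m$ at two consecutive times, and let $\mathcal E_{m'}$ be the event that its likelihood is at least that of $m$. An error implies $\mathcal E_{m'}$ for some rival.

For $\rho\in[0,1]$, consider the i.i.d.\ variables
\[
G_n(\rho)\dfn\sum_xQ(x)\left(\frac{P(Y_n|x)}{P(Y_n|X_n)}\right)^{\frac1{1+\rho}}.
\]
The term $x=X_n$ shows that $G_n(\rho)\ge q$, and the definition of $E_0$ gives $\mathbb E[G_n(\rho)^\rho]=2^{-E_0(\rho,q)}$.

Given $(X^N,Y^N)$, the bits $X_n'$ are independent. If $m'_n=m_n$, then $X_n'=X_n$. Otherwise $X_n'=x$ with probability at most $\frac{M}{M-1}Q(x)$, since cells are drawn without replacement. Also $(\frac M{M-1})^N\le2$, since $M\ge2N$. Markov's inequality for the likelihood ratio raised to the power $\frac1{1+\rho}$ therefore gives
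\begin{equation}\label{eq:pair}
\Pr(\mathcal E_{m'}\mid X^N,Y^N)\le2\prod_{n:\,m_n'\ne m_n}G_n(\rho).
\end{equation}
We apply this to two kinds of rivals.

\emph{Rivals that meet $m$ at most once.} The product in \eqref{eq:pair} misses at most one factor, and that factor is at least $q$. The conditional probability that $\mathcal E_{m'}$ occurs for some such rival is thus at most $\min\{1,t\}\le t^\rho$, where $t=\frac{2K}q\prod_{n=1}^NG_n(\rho)$. On averaging, these rivals contribute at most
\begin{equation}\label{eq:once}
(2K/q)^\rho\,2^{-NE_0(\rho,q)}.
\end{equation}

\emph{Rivals that meet $m$ at least twice.} These exist only for an unknown velocity. By Lemma~\ref{lem:count} there are at most $\binom N2N^6$ of them. Being a rival, each differs from $m$ at $\lfloor N/2\rfloor$ times or more. Averaging \eqref{eq:pair} with $\rho=1$, they contribute at most
\begin{equation}\label{eq:twice}
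N^8\,2^{-\lfloor N/2\rfloor E_0(1,q)}.
\end{equation}

Neither bound depends on $(w_0,v)$. As $N\to\infty$ we have $q\to q^*$ and $\frac1N\log K\to R/\kappa$. By continuity, \eqref{eq:once} with the best $\rho$ has exponent $E_r(R,q^*)$, and \eqref{eq:twice} has exponent $\frac12E_0(1,q^*)$. Both are positive, so every $R<\kappa I^*$ is achieved, with exponent $E(R)$.

Finally, $E_0(\rho,q^*)$ is at most each of $E_0(1,q^*)$ and $\rho I^*$, and hence at most their mean. So $R\ge\kappa I^*/2$ implies $E_r(R,q^*)\le\frac12E_0(1,q^*)$. This proves Theorem~\ref{thm:main}.\hfill$\square$

\begin{remark}
A speed limit restores the exponent of \cite{KSJ14} at low rates. Suppose that $v$ is known to lie in $[-u,u]$ with $0<u\le\frac14$, and decode among such velocities only. Two meetings at times $i<j\le i+\frac1{4u}$ then force $|v-v'|\le2/M$, because $|(j-i)(v-v')|\le\frac12$. We may therefore keep only the rivals that meet $m$ at most $1+4uN$ times, and the constant $\frac12$ in \eqref{eq:E} may be replaced by $1-4u$. For any $R>0$ we have $E_r(R,q^*)<E_0(1,q^*)$, so $E_r(R,q^*)$ is achieved once $u$ is small enough.
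\end{remark}

\section{Reliability at low rates}\label{sec:low}
We now show that repeated meetings limit every non-adaptive strategy. The argument is a two-hypothesis bound in the manner of Shannon, Gallager and Berlekamp \cite{SGB}. Assume $p[0]>0$, and let
\[
d(p)\dfn-\log\big(2\sqrt{p(1-p)}\big),\qquad
\overline E\dfn\sup_{0<q\le1/2}q\,d(p[q]).
\]

\begin{theorem}\label{thm:upper}
Every non-adaptive strategy for an unknown velocity with resolution $\delta<\frac14$ satisfies
\[
\log(1/\eps)\le N\overline E+\tfrac12\ell\sqrt N+1,\qquad
\ell\dfn\log\frac{1-p[0]}{p[0]}.
\]
\end{theorem}
\begin{proof}
As in the converse, take $\theta=(w_0,v)$ uniform and fix the agent's randomness. Put $q_n=|S_n|$, $p_n=p[q_n]$ and $\ell_n=\log\frac{1-p_n}{p_n}\in(0,\ell]$. The pair $\theta'=(w_0+\frac12,v+\frac12)$ is also uniform, and no estimate is correct for both $\theta$ and $\theta'$. Writing $P_\theta$ for the law of $Y^N$, we get
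\begin{equation}\label{eq:two}
2\eps\ge\mathbb E_\theta\sum_y\min\{P_\theta(y),P_{\theta'}(y)\}.
\end{equation}
Let $D$ be the set of times at which $\theta$ and $\theta'$ give different clean answers, and let $\Delta=\sum_{n\in D}d(p_n)$. By the identity $\min\{s,t\}=\sqrt{st}\,2^{-|\log(s/t)|/2}$, the sum in \eqref{eq:two} equals
\[
2^{-\Delta}\;\mathbb E_\sigma\,2^{-\frac12|\sum_{n\in D}\sigma_n\ell_n|},
\]
where the $\sigma_n$ are independent uniform signs. Since $\mathbb E_\sigma|\sum_{n\in D}\sigma_n\ell_n|\le\ell\sqrt N$, Jensen's inequality yields
\[
2\eps\ge2^{-\mathbb E_\theta\Delta-\ell\sqrt N/2}.
\]
At odd times the two targets coincide, so $n\notin D$. At even times $\Pr(n\in D)\le2q_n$, as one of the two must lie in $S_n$. Hence $\mathbb E_\theta\Delta\le\sum_{n\text{ even}}2q_nd(p_n)\le N\overline E$.
\end{proof}

\begin{corollary}
For each $\gamma>\frac12$ there is a noise function with $\overline E<\gamma E_0(1,q^*)$. Consequently, for an unknown velocity, $E_r(R,q^*)$ is in general not achievable at small $R$, and \eqref{eq:E} fails if $\frac12$ is replaced by any larger constant.
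\end{corollary}
\begin{proof}
Fix $a,r\in(0,\frac12)$. For small $t>0$, let $p[q]$ equal $r$ on $(0,a]$, equal $\frac12-t$ on $[a+t,\frac12]$, and be linear in between. We have $I(q,p[q])<I(a,r)$ for $q<a$, and for small $t$ also for $q\ge a+t$. So $q^*\to a$ as $t\to0$. Moreover $p[q^*]\ge r$ and $I(q^*,p[q^*])\ge I(a,r)$. Since $I(a,\cdot)$ is strictly decreasing on $[0,\frac12]$, this forces $p[q^*]\to r$.

With $B=2\sqrt{r(1-r)}$, it follows that $\overline E\to a\log(1/B)$ and
\[
E_0(1,q^*)\to-\log\big(1-2a(1-a)(1-B)\big).
\]
Using $-\ln(1-x)\ge x$, we obtain
\[
\lim_{t\to0}\frac{\overline E}{E_0(1,q^*)}\le\frac{\ln(1/B)}{2(1-a)(1-B)}.
\]
The right side tends to $\frac12$ as $a\to0$ and $r\to\frac12$, which proves the first claim. The others follow from Theorem~\ref{thm:upper}, because $E_r(R,q^*)\ge E_0(1,q^*)-2R$.
\end{proof}

As a numerical illustration, the linear noise $p[q]=0.1+0.7q$ used in \cite{KSJ14} has $q^*\approx0.15$ and $E_0(1,q^*)\approx0.073$, whereas $\overline E\approx0.047$. The curves plotted in \cite{KSJ14} and the adaptive results there assume a known velocity, so they are not affected.

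\section{Conclusions and Further Research}
Queries of a fixed size reduce non-adaptive search to coding over a single BSC, and Lemma~\ref{lem:count} accounts for the motion. Together they show that an unknown velocity costs exactly a factor of two in rate, however fast the target moves. Repeated meetings affect only the reliability, and in our bound only at low rates.

For an unknown velocity and $p[0]>0$, the best exponent as $R\to0$ lies between $\frac12E_0(1,q^*)$ and $\overline E$. Its exact value for a general noise function is left open.

\end{document}
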